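# Static temperature chaos in the Sinai model: exact amplitudes and crossovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the equilibrium state of a particle in a Brownian potential responds to a change of temperature. The Gibbs density of the deepest valley, as a function of its own cumulated weight, is the squared modulus of a planar Brownian bridge. This gives the limit law of the free-energy difference between any two temperatures. We then prove the large-size behaviour, amplitudes included, of the two static chaos indicators of Sales, Bouchaud and Ritort, for every temperature ratio. The entropy variance tends to $2-\pi^2/6$, which corrects the published value. We also obtain the full finite-size scaling function of the free-energy correlation for small shifts, and two-sided bounds on both indicators for all sizes and temperatures.

## I. Introduction

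Two mechanisms have been proposed for the rejuvenation of glassy systems after a temperature shift. In the first, temperature chaos, the equilibrium states at two temperatures are unrelated on large scales [1,2]. In the second, the landscape is fixed and hierarchical, and cooling only resolves its finer details [3]. The directed polymer is the standard example of chaos [2,4], and it has recently been studied rigorously [5].

Sales, Bouchaud and Ritort [6] took the Sinai model as a test of the second mechanism. They studied the correlation $C_F$ of the free energies at two temperatures and the mean square shift $d_{1,2}$ of the average position. For small $\Delta T$ they argued that $1-C_F\sim\Delta T^2/L$ and $d_{1,2}\sim\Delta T^2/(T\sqrt L)$. The first amplitude involves the entropy variance, for which they found $0.912784$. The second amplitude was left open, and the crossover functions were measured numerically.

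The exact static results that we know of concern one temperature. They include the law of the free energy [7,8], and the law of the valley partition function together with the mean participation ratios [9]. The same valley governs the local time of the diffusion [10]. These results do not give the joint statistics at two temperatures, which is the subject of this paper.

Section II defines the model and states the classical results that we use. Section III contains the theorems, and Section IV discusses them. The proofs are in Appendices A to E.

## II. The model: Brownian potential

We work in the continuum, as in Appendix A of [6]. The potential on $[0,L]$ is $V(Lx)=\sigma\sqrt L\,B(x)$, where $B$ is a standard Brownian motion on $[0,1]$. Put
$$g=\sigma\sqrt L/T,\qquad \tau=1/g .$$
For an interval $I\subset[0,1]$, the reduced free energy and the entropy are
$$\mathcal F_I(\tau)=-\tau\ln\int_I e^{-B/\tau}dx,\qquad S_I=-\partial_\tau\mathcal F_I .$$
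We drop the index when $I=[0,1]$. The physical free energy is $F_T=\sigma\sqrt L\,\mathcal F-T\ln L$.

The Gibbs measure on $[0,1]$ is $\mu_\tau$, thermal averages are $\langle\cdot\rangle$, and disorder averages are $\mathbb E$. At $T=0$ the particle sits at the position $\theta$ of the minimum. We write $N$ for a standard Gaussian variable, $n_t$ for the centred Gaussian density of variance $t$, and $W$ for a standard Brownian motion. BES($d$) is the modulus of a $d$-dimensional Brownian motion.

The following results are used without proof.

- **(F1) Williams** [11]. A BES(3) from 0, read backwards from its last passage at a level $\lambda$, is a Brownian motion from $\lambda$ stopped at 0.
- **(F2) Lamperti** [11]. In the clock $\int e^{-2W}$, the process $e^{-W}$ is a BES(2).
- **(F3) Pitman–Yor agreement formula in dimension two** [12]. Stop two independent BES(2) from 0 when they first reach 1. Join them back to back, and bring the duration to 1 by Brownian scaling. The result has the law of $|\mathbf b|$, where $\mathbf b$ is a standard planar Brownian bridge.
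- **(F4) Denisov and Imhof** [13]. The variable $\theta$ has the arcsine law. Given $\theta$, the two sides of the minimum are independent meanders. A meander of length $\ell$ has density $\sqrt{\pi\ell/2}/R(\ell)$ with respect to a BES(3) $R$.
- **(F5) Bougerol** [14,8]. If $A_t=\int_0^te^{2W}$ and $N$ is independent of $W$, then $N\sqrt{A_t}$ has the law of $\sinh W_t$.

## III. Static chaos

### A. Observables

Take $T_1>T_2\ge0$, and put $\Delta T=T_1-T_2$ and $k=T_1/T_2\in(1,\infty]$. The indicators of [6] are
$$C_F=\operatorname{Corr}(F_{T_1},F_{T_2}),\qquad d_{1,2}=\mathbb E\big(\langle x\rangle_{T_1}-\langle x\rangle_{T_2}\big)^2 .$$
Both depend only on $g_1<g_2$.

### B. Thermodynamics of the deepest valley

Seen from its minimum, a large sample looks like $\sigma R(y)$, $y\in\mathbb R$. Here the two halves of $R$ are independent BES(3) from 0. Define
$$\mathcal Z_T=\int_{\mathbb R}e^{-\sigma R/T}dy,\qquad p_T=\frac{e^{-\sigma R/T}}{\mathcal Z_T},\qquad f_T=-T\ln\mathcal Z_T,\qquad f_0=0 .$$
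For the planar bridge $\mathbf b$, define
$$H_k=\frac1{1-k}\ln\int_0^1|\mathbf b(u)|^{2k-2}du,\qquad K(k)=\operatorname{Var}H_k ,$$
with the limits $H_1=-\int_0^1\ln|\mathbf b|^2du$ and $H_\infty=-\ln\max|\mathbf b|^2$.

**Theorem 1.** *Fix $T_1$ and let $u(y)=\int_{-\infty}^yp_{T_1}$. Then*
$$p_{T_1}(y)=\frac{\sigma^2}{4T_1^2}\,\varrho\big(u(y)\big)^2,\tag{1}$$
*where the process $\varrho$ has the law of $|\mathbf b|$. Identifying the two, we have for all $T_2<T_1$ simultaneously*
$$f_{T_2}-f_{T_1}=\Delta T\,\big[H_k+2\ln(2T_1/\sigma)\big].\tag{2}$$
*The function $K$ is continuous on $[1,\infty]$, and $0<K(\infty)\le K(k)\le K(1)$. Moreover*
$$K(1)=2-\frac{\pi^2}6\approx0.3551,\qquad K(2)=\frac{\pi^2}2-8\ln^22-4\gamma^2-8\gamma_1\approx0.3410,\tag{3}$$
*where $\gamma$ is Euler's constant and $\gamma_1$ is the first Stieltjes constant.*

Equation (A3) gives $K(k)$ for general $k$ as a deterministic integral.

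The constant $K(1)$ is the entropy variance. In [6] the entropy was identified with $\ln\mathcal Z_T$, which omits the mean energy above the bottom of the valley. The value $0.912784$ cannot be the variance of $\ln\mathcal Z_T$ either, since that variance is $K(\infty)\le K(1)$.

The case $k=2$ gives the whole law of the participation ratio, whose mean was found in [9]:
$$\mathbb P\Big(\frac{4T^2}{\sigma^2}\int p_T^2\,dy\le w\Big)=\sum_{j\in\mathbb Z}(-1)^je^{-\pi^2j^2w/2}.\tag{4}$$
Up to a scale factor, this is the law of the squared Kolmogorov–Smirnov variable.

### C. Free-energy fluctuations

There are three regimes.

**Large sizes.** Appendix B proves the following.

**Theorem 2.** *As $g_1\to\infty$, uniformly in $k\in(1,\infty]$,*
$$1-C_F=\frac{\pi K(k)}{2(\pi-2)}\,\frac{\Delta T^2}{\sigma^2L}\,\big(1+o(1)\big).\tag{5}$$

The law $\Delta T^2/L$ therefore holds for shifts of any size. For small shifts the amplitude is $\pi(12-\pi^2)/[12(\pi-2)]\approx0.4886$.

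**Small sizes.** As $g_2\to0$, one has $1-C_F\simeq(g_2-g_1)^2/120$ (Appendix E).

**Crossover.** Appendix C gives the scaling function exactly. Let $r=g|N|/4$, and define for $|a|<1/2$
$$Y(a,g)=\frac{\sqrt\pi\,(g^2/8)^a}{\Gamma(\frac12-a)}\;\mathbb E\left[\left(\frac{\coth r}{\sinh^{2a}r}+2a\int_0^r\frac{d\xi}{\sinh^{2a}\xi}\right)\int_0^r\frac{d\eta}{\cosh^{2+2a}\eta}\right].\tag{6}$$
Define also
$$\Sigma(g)=\big(\partial_a^2-g\,\partial_g\partial_a\big)\ln Y\big|_{a=0},\qquad v(g)=4\operatorname{Var}(\ln\sinh2r)-\frac{\pi^2}2 .\tag{7}$$

**Theorem 3.** *Let $g>0$ and let $p$ be the density of $\mu_\tau$. Then $\mathbb E\int_0^1p^{1+a}dx=Y(a,g)$ and $\operatorname{Var}S=\Sigma(g)$. Furthermore*
$$\lim_{\Delta T\to0}\frac{T^2}{\Delta T^2}(1-C_F)=\frac1{2v}\left[\Sigma-\frac{(v-gv'/2)^2}{v}\right].\tag{8}$$

The right side of (8) is the function $f(L/L_F^*)$ of [6], with $L/L_F^*=g^2$. It rises as $g^2/120$ and decays as $0.4886/g^2$.

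### D. Position fluctuations

At small sizes, $d_{1,2}\simeq(g_2-g_1)^2/120$, as found in [6].

At large sizes the shift comes from rare samples with two distant and nearly degenerate valleys. This mechanism was used in [6]; see also [15]. The difference of entropy between the two valleys, which the estimate in [6] leaves out, contributes at the same order as their difference of energy.

Let $\varphi(z)=1/(1+e^z)$ and
$$\Psi_k(z,h)=\frac k{k-1}\Big[\varphi(z)-\varphi\big(kz+(k-1)h\big)\Big].$$
The limiting cases are $\Psi_1=-\varphi'(z)(z+h)$ and $\Psi_\infty=\varphi(z)-\mathbf 1_{\{z+h<0\}}$. With $H_k'$ an independent copy of $H_k$, put
$$G(k)=\mathbb E\int_{\mathbb R}\Psi_k(z,H_k-H_k')^2\,dz .$$

**Theorem 4.** *The function $G$ is finite, positive and continuous on $[1,\infty]$, and $G(1)=1/3$. As $g_1\to\infty$, uniformly in $k\in(1,\infty]$,*
$$d_{1,2}=\frac{2\,G(k)}{3\sqrt{2\pi}}\,\frac{\Delta T^2}{T_1\sigma\sqrt L}\,\big(1+o(1)\big).\tag{9}$$

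The proof is in Appendix D. For small shifts the amplitude is $2/(9\sqrt{2\pi})$.

### E. Arbitrary sizes and temperatures

The scaling forms of [6] have a single crossover length. The next result shows that there are two, one for each temperature. Let
$$\mathcal D=\frac1{1+g_1}-\frac1{1+g_2}.$$

**Theorem 5.** *There is an absolute constant $C$ such that, for all $L,\sigma>0$ and all $T_1>T_2\ge0$,*
$$\frac1C\le\frac{1-C_F}{\mathcal D^2}\le C,\qquad \frac1C\le\frac{d_{1,2}}{(1+g_1)\,\mathcal D^2}\le C.\tag{10}$$
*Between the two crossovers, that is for $g_1\to0$ and $g_2\to\infty$,*
$$C_F\to\frac5{16}\sqrt{\frac{3\pi}{\pi-2}}\approx0.898,\qquad d_{1,2}\to\frac18 .\tag{11}$$

The proof is in Appendix E.

## IV. Discussion

These results prove the conclusion of [6] that the Sinai model has no chaos at large size, and they give the exact rates. The two indicators vanish for different reasons. The free energies decorrelate through the entropy fluctuations of the deepest valley, in typical samples. The position moves in a fraction $T/(\sigma\sqrt L)$ of the samples, but then over a distance of order $L$. For large temperature ratios, the maximum seen in [6] widens into the plateau (11).

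Several ingredients are not new. The link between $\mathcal Z_T$ and BES(2) hitting times is Le Gall's identity, and our time change follows its proof in [16]. The agreement formula and Bougerol's identity were applied to the mean free energy in [8]. The finite-size participation ratios were studied by Laplace transform in [9], where their large-size limit was obtained. To our knowledge, the two-temperature law (2), the constants (3), the formula (6) and Theorems 2 to 5 are new.

We have not treated the dynamics, nor the lattice model at $T\lesssim\sigma$, where the constants should depend on the law of the forces. For $d_{1,2}$ we have the limiting regimes and the bounds (10), but no analogue of (8).

## Appendix A: The valley and the planar bridge

**The representation.** By scaling we may take $\sigma/T_1=2$. Consider the half $y\ge0$ of $R$, read from infinity towards 0.

By (F1) and (F2), the process $e^{-R}$ in the clock $\int e^{-2R}$, started at the last passage of $R$ at $\lambda$, is a BES(2) running from $e^{-\lambda}$ until it hits 1. Letting $\lambda\to\infty$ gives a BES(2) from 0 to 1. The other half gives an independent copy.

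The two durations add up to $\mathcal Z_{T_1}$. After Brownian scaling to unit duration, the clock becomes $u(y)$ and the squared path becomes $e^{-2R}/\mathcal Z_{T_1}=p_{T_1}$. Thus (F3) gives (1).

Equation (2) follows from
$$\frac{\mathcal Z_{T_1/k}}{\mathcal Z_{T_1}^k}=\int p_{T_1}^k\,dy=\int_0^1p_{T_1}^{k-1}du$$
and $T_2(k-1)=\Delta T$.

**Bounds.** Up to scale, $\mathcal Z_T$ is a sum of two exit times from a disc, and $1/\mathcal Z_T$ is $\max|\mathbf b|^2$. Both therefore have all moments.

The valley entropy $\mathcal S_T=-\partial_Tf_T$ satisfies $0\le\mathcal S_T-\ln\mathcal Z_T\le2\mathcal Z_{2T}/\mathcal Z_T$, so it has all moments too. By (1), $\mathcal S_T$ has the law of $H_1+2\ln(2T/\sigma)$.

By (2), $H_k$ is the average of $\mathcal S_T$ over $[T_2,T_1]$, up to a constant. Hence $k\mapsto H_k$ is continuous on $[1,\infty]$ in every $L^j$. Minkowski's inequality gives $K(k)\le K(1)$.

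The standard deviation of $f_T$ is $T\sqrt{K(\infty)}$, which is positive. The reverse triangle inequality applied to (2) gives $K(k)\ge K(\infty)$.

**The entropy variance.** The variable $|\mathbf b(u)|^2$ is exponential with mean $2u(1-u)$. Therefore
$$\mathbb E\int_0^1|\mathbf b|^{2a}du=\frac{2^a\,\Gamma(1+a)^3}{\Gamma(2+2a)},\tag{A1}$$
in agreement with [9].

Take the second logarithmic derivative at $a=0$. It shows that the variance of $\ln p_T(y)$, over the disorder and the thermal position together, is $3\psi'(1)-4\psi'(2)=4-\pi^2/6$, where $\psi=\Gamma'/\Gamma$.

This total is the variance of the thermal mean $-\mathcal S_T$, plus the mean of the thermal variance. The thermal variance is the specific heat $T\partial_T\mathcal S_T$. Its mean is 2, because $\mathbb E\mathcal S_T=2\ln T+\text{const}$. Hence $K(1)=2-\pi^2/6$.

**The ratio two.** In Fourier modes, $\int|\mathbf b|^2=\frac2{\pi^2}\sum_{j\ge1}\mathbf e_j/j^2$, with independent unit exponentials $\mathbf e_j$. By Table 1 of [17], this variable has the distribution function (4), and
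$$\mathbb E\,e^{-\nu H_2}=2\,(2/\pi^2)^\nu\,\Gamma(1+\nu)\,(1-2^{1-2\nu})\,\zeta(2\nu).$$
Take the second logarithmic derivative at $\nu=0$, using $(\ln|\zeta|)''(0)=\pi^2/12-\gamma^2-2\gamma_1$. This gives $K(2)$.

**General ratio.** Take $\sigma=T_1=1$. Define the entire function $\Phi(q,q')=\sum_{i,j\ge0}c_{ij}q^iq'^j$ by
$$c_{00}=1,\qquad (i+kj)^2c_{ij}=2(c_{i-1,j}+c_{i,j-1}),$$
with $c_{ij}=0$ when an index is negative.

The function $\phi(\lambda)=\Phi(qe^{-\lambda},q'e^{-k\lambda})$ solves $\frac12\phi''=(qe^{-\lambda}+q'e^{-k\lambda})\phi$ and tends to 1 at infinity. By (F1) and the Feynman–Kac formula, one half of the valley, up to its last passage at $\lambda$, has Laplace transform $\phi(\lambda)/\phi(0)$. Thus
$$\mathbb E\,e^{-q\mathcal Z_1-q'\mathcal Z_{1/k}}=\Phi(q,q')^{-2}.\tag{A2}$$
Now write $\ln\mathcal Z=\int_0^\infty(e^{-q}-e^{-q\mathcal Z})\,dq/q$. The covariance of $\ln\mathcal Z_1$ and $\ln\mathcal Z_{1/k}$ is
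$$\kappa(k)=\iint_{q,q'>0}\frac{dq\,dq'}{qq'}\Big[\Phi(q,q')^{-2}-\Phi(q,0)^{-2}\Phi(0,q')^{-2}\Big].$$
By (2),
$$K(k)=\frac{(1+k^2)\kappa(1)-2k\,\kappa(k)}{(k-1)^2},\qquad K(\infty)=\kappa(1).\tag{A3}$$

## Appendix B: Decoupling of the valley from the sample

For an interval $I$, let
$$h_I=\frac{\mathcal F_I(\tau_2)-\mathcal F_I(\tau_1)}{\tau_1-\tau_2}-2\ln(2\tau_1).$$
This is the average of $S_I(\tau)-2\ln(2\tau_1)$ over $\tau\in[\tau_2,\tau_1]$.

**Lemma.** *Let $I$ have length $\ell$.*

*(i) For $\tau\le1$ and every $j\ge1$, $\ \|S_I(\tau)-2\ln\tau\|_j\le C_j\,(1+\ln(1/\ell))$.*

*(ii) If $\tau_1\to0$ and $k\to k_*\in[1,\infty]$, then $(B,h_I)$ converges in law to $(B,H_{k_*})$, with $H_{k_*}$ independent of $B$. All moments of $h_I$ stay bounded.*

*Proof.* First take $I=[0,1]$. Under a reference law $\mathbb Q$, let $\theta$ be arcsine and independent of the valley $R$, and set $B(x)=R(x-\theta)-R(-\theta)$. By (F4), Wiener measure is obtained by weighting $\mathbb Q$ with
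$$\frac\pi2\,\frac{\sqrt{\theta(1-\theta)}}{R(-\theta)R(1-\theta)} .$$
This weight is in $L^2(\mathbb Q)$, so moment bounds transfer from $\mathbb Q$ by Cauchy–Schwarz.

The process $R_\tau(y)=R(\tau^2y)/\tau$ has the law of $R$, and
$$S(\tau)-2\ln\tau=\ln U_0+\frac{U_1}{U_0},\qquad U_i=\int_{-\theta/\tau^2}^{(1-\theta)/\tau^2}R_\tau^{\,i}\,e^{-R_\tau}dy .$$
Both $U_i$ are at most $2\int_{\mathbb R}e^{-R_\tau/2}$, which has all moments. For $\tau\le1$, the range of integration contains $[0,\frac12]$ or $[-\frac12,0]$. Hence $1/U_0\le2\exp\max_{|y|\le1/2}R_\tau$. This proves (i) for $\ell=1$.

Extending the range to $\mathbb R$ changes $S(\tau)$ by a quantity that tends to 0 in probability as $\tau\to0$. By the bounds just given, it tends to 0 in every $L^j(\mathbb Q)$. Average over $[\tau_2,\tau_1]$ and use (2). We get
$$h_I=H_k[R_{\tau_1}]+o(1)\quad\text{in }L^j(\mathbb Q),\ \text{uniformly in }k,$$
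where $H_k[R_{\tau_1}]$ is built from the valley $R_{\tau_1}$ with $\sigma=T_1=1$. By continuity in $k$, we may replace $k$ by $k_*$.

Brownian scaling is mixing, since it is the time shift of a stationary Ornstein–Uhlenbeck process. So for any integrable $D=D(\theta,R)$ and any bounded functional $\chi$,
$$\mathbb E_{\mathbb Q}[D\,\chi(R_{\tau_1})]\to\mathbb E_{\mathbb Q}[D]\;\mathbb E[\chi(R)].$$
Take for $D$ the weight above times a bounded function of $B$. This proves the convergence in (ii). The moment bound follows from (i), because the average of $\ln(\tau_1/\tau)$ over $[\tau_2,\tau_1]$ is at most 1.

For general $\ell$, $S_I(\tau)$ has the law of $\ln\ell+S(\tau/\sqrt\ell)$, jointly in $\tau$. This settles (ii), and it settles (i) when $\tau^2\le\ell$. When $\ell<\tau^2\le1$, use $|S(\tau')|\le\max B-\min B$ for $\tau'\ge1$, together with $|\ln\ell-2\ln\tau|\le\ln(1/\ell)$. ∎

**Proof of Theorem 2.** With $\delta=\mathcal F(\tau_2)-\mathcal F(\tau_1)$, we have the identity
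$$1-C_F^2=\frac{\operatorname{Var}\delta-\operatorname{Cov}(\delta,\mathcal F(\tau_1))^2/\operatorname{Var}\mathcal F(\tau_1)}{\operatorname{Var}\mathcal F(\tau_2)}.\tag{B1}$$
Let $\tau_1\to0$ and $k\to k_*$. Both free energies converge in $L^2$ to $\min B$, whose variance is $1-2/\pi$. In particular $C_F\to1$.

Up to a constant, $\delta=(\tau_1-\tau_2)h_{[0,1]}$. By the Lemma, $\operatorname{Var}h_{[0,1]}\to K(k_*)$ and $\operatorname{Cov}(h_{[0,1]},\mathcal F(\tau_1))\to0$. This gives (5) along every such sequence. Since $K$ is continuous and positive on the compact set $[1,\infty]$, the convergence is uniform. ∎

## Appendix C: Entropy fluctuations at finite size

Put $t=g^2/4$ and $m=1+a$. Cut the path at the point where $p$ is evaluated. The two sides are independent, so
$$\mathbb E\int_0^1p^mdx=t^{a}\int_0^t\mathbb E\,(A'_s+A''_{t-s})^{-m}ds ,$$
where $A'$ and $A''$ are independent copies of $A$. Applying (F5) to each side shows that $N\sqrt{A'_s+A''_{t-s}}$ has the law of $\sinh W'_s+\sinh W''_{t-s}$.

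We also have
$$\int_0^tn_s(y)\,n_{t-s}(y')\,ds=\int_{|y|+|y'|}^\infty n_t(w)\,dw ,$$
because both sides have Laplace transform $\alpha^{-2}e^{-\alpha(|y|+|y'|)}$ in $t$, at the argument $\alpha^2/2$.

Set $y=\xi+\eta$ and $y'=\xi-\eta$, with Jacobian 2. The region $|y|+|y'|<w$ becomes the square $|\xi|,|\eta|<w/2$. Also $\sinh y+\sinh y'=2\sinh\xi\cosh\eta$, so the integral factorizes. For $0<m<\frac12$,
$$\mathbb E|N|^{-2m}\int_0^t\mathbb E\,(A'_s+A''_{t-s})^{-m}ds=2^{2-2m}\,\mathbb E\left[\int_0^r\frac{d\xi}{\sinh^{2m}\xi}\int_0^r\frac{d\eta}{\cosh^{2m}\eta}\right],$$
where $r=|W_t|/2$ has the law of $g|N|/4$.

Now use $\mathbb E|N|^{-2m}=2^{-m}\Gamma(\frac12-m)/\sqrt\pi$ and
$$(1-2m)\int_0^r\sinh^{-2m}\xi\,d\xi=\cosh r\,\sinh^{1-2m}r+2(m-1)\int_0^r\sinh^{2-2m}\xi\,d\xi .$$
This gives $\mathbb E\int p^{1+a}=Y(a,g)$ for $-1<a<-\frac12$.

The left side is entire in $a$, because $|\ln p|\le g(\max B-\min B)$. The right side is analytic for $-1<\operatorname{Re}a<\frac12$, because the bracket in (6) is $O(r^{-2\operatorname{Re}a})$ near 0 and grows at most exponentially. So the identity holds in that strip.

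As a check, let $g\to\infty$ with $0<a<\frac12$. The two integrals in (6) become Beta functions, and $Y/(g^2/4)^a$ tends to (A1). This derivation of (A1) does not use (F3).

At $a=0$ we have $\partial_a\ln Y=-\mathbb ES$. The second derivative $\partial_a^2\ln Y$ is the total variance of $\ln p$, which is $\operatorname{Var}S$ plus the mean specific heat. The specific heat is $-g\,\partial_gS$. Therefore $\operatorname{Var}S=\Sigma(g)$.

Finally let $\Omega=\ln\int_0^1e^{-gB}dx=-g\mathcal F$. By (F5), $\Omega+\ln t+\ln N^2$ has the law of $\ln\sinh^2W_t$. Since $\operatorname{Var}\ln N^2=\pi^2/2$, we get $\operatorname{Var}\Omega=v(g)$. From $S=\Omega-g\,\partial_g\Omega$ we get $\operatorname{Cov}(S,\Omega)=v-gv'/2$. As $\Delta T\to0$, $\delta/(\tau_1-\tau_2)\to S$ in $L^2$, and (B1) becomes (8). ∎

## Appendix D: The distance shift at large size

Let $P_\tau(s)=\mu_\tau([0,s])$ and $\epsilon=1-1/k$. Put
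$$X(s)=\frac{P_{\tau_1}(s)-P_{\tau_2}(s)}\epsilon=\frac{\tau_1}{\tau_1-\tau_2}\int_{\tau_2}^{\tau_1}\partial_\tau P_\tau(s)\,d\tau .$$
Since $\langle x\rangle=\int_0^1(1-P)\,ds$,
$$d_{1,2}=2\epsilon^2\iint_{s<s'}\mathbb E[X(s)X(s')]\,ds\,ds'.\tag{D1}$$
Throughout this appendix $\tau_1\le1$.

**Step 1: one cut.** Write $P=\varphi(\beta)$ with $\beta=(\mathcal F_{[0,s]}-\mathcal F_{[s,1]})/\tau$. Differentiating,
$$\tau\partial_\tau P=P(1-P)\Lambda,\qquad \Lambda=\beta+S_{[0,s]}-S_{[s,1]} .$$

The density of $\ln\sinh^2W_t$ is at most $(2\pi t)^{-1/2}$. For any unit interval $J$, (F5) then gives
$$\mathbb P(\ln A_t\in J)\;\mathbb P(\ln N^2\in[0,1])\le2(2\pi t)^{-1/2}.$$
The two sides of the cut, measured from $B(s)$, are independent. So, conditionally on one side, $\beta$ lies in any unit interval with probability at most $C\tau/\sqrt\ell$, where $\ell$ is the length of the other side.

We have $P(1-P)\le e^{-|\beta|}$. Bound $\Lambda^4$ by a constant times the sum of $\beta^4$ and the two terms $(S_I-2\ln\tau)^4$. In each entropy term, condition on the side $I$ and apply Lemma (i). This gives
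$$\mathbb E\big[P(1-P)\Lambda^4\big]\le C\tau\,w(s),\qquad w(s)=[s(1-s)]^{-2/3}.\tag{D2}$$

**Step 2: two cuts.** Let $I_1=[0,s]$, $I_2=[s,s']$ and $I_3=[s',1]$. The increment $\eta=B(s')-B(s)$ is independent of the remaining data $\omega$. These consist of the increments on $I_1$ and $I_3$ and the bridge on $I_2$.

Define $z$ by
$$\tau_1z=\mathcal F_{I_1}(\tau_1)-\mathcal F_{I_3}(\tau_1)=\eta^*-\eta,$$
where $\eta^*$ depends only on $\omega$ and $\tau_1$. Changing variables from $\eta$ to $z$ gives, for any observable $O$,
$$\tau_1^{-1}\mathbb E\,O=\int dz\;\mathbb E_\omega\Big[n_{s'-s}(\eta^*-\tau_1z)\;O\big|_{\eta=\eta^*-\tau_1z}\Big].\tag{D3}$$

Let $\Xi=\tau_1^{-1}\int_0^{\tau_1}|S_{I_1}-S_{I_3}|\,d\tau$. It depends only on $\omega$, and Lemma (i) gives
$$\|\Xi\|_2\le C\Big(1+\ln\frac1s+\ln\frac1{1-s'}\Big).$$
For $\tau\le\tau_1$, the difference $\mathcal F_{I_1}(\tau)-\mathcal F_{I_3}(\tau)$ lies within $\tau_1\Xi$ of $\tau_1z$. Hence, for $\tau,\tau'\le\tau_1$,
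$$\mu_\tau(I_1)\,\mu_{\tau'}(I_3)\le e^{-(|z|-\Xi)_+}.$$

At the first cut $P(1-P)\le\mu_\tau(I_1)$, and at the second $P(1-P)\le\mu_{\tau'}(I_3)$. Apply Hölder's inequality with exponents $4,4,2$ and use (D2). For any event $\mathcal A$,
$$\mathbb E\big[|\partial_\tau P_\tau(s)\,\partial_{\tau'}P_{\tau'}(s')|;\mathcal A\big]\le\frac{C\,[w(s)w(s')]^{1/4}}{(\tau\tau')^{3/4}}\;\mathbb E\big[e^{-(|z|-\Xi)_+};\mathcal A\big]^{1/2}.$$
The average of $\tau^{-3/4}$ over $[\tau_2,\tau_1]$ is at most $4\tau_1^{-3/4}$. Therefore
$$\tau_1^{-1}\mathbb E\big[|X(s)X(s')|;\mathcal A\big]\le C\,[w(s)w(s')]^{1/4}\Big(\tau_1^{-1}\mathbb E\big[e^{-(|z|-\Xi)_+};\mathcal A\big]\Big)^{1/2}.\tag{D4}$$

When $\mathcal A$ is the whole space, (D3) bounds the last bracket by $C(1+\mathbb E\Xi)/\sqrt{s'-s}$. The resulting bound is integrable over $s<s'$ and does not depend on the temperatures. We may thus take limits in (D1) at fixed $s<s'$.

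**Step 3: the limit.** Let $\tau_1\to0$ and $k\to k_*$, with $z$ fixed in (D3). Put $\xi=B(s)-\min_{I_1}B$ and $\xi'=B(s')-\min_{I_3}B$. Then $\eta^*\to\xi'-\xi$.

The path converges uniformly to one with equal minima on $I_1$ and $I_3$. Measured from this common level, its part on $I_2$ is a bridge from $\xi$ to $\xi'$. The minimum of this bridge is almost surely nonzero.

Suppose that the minimum on an interval $I$ exceeds the global minimum by $2c>0$. Then
$$\mu_\tau(I)\le\frac{e^{-c/\tau}}{\operatorname{Leb}\{B\le\min B+c\}},\qquad |\partial_\tau\mu_\tau(I)|\le\frac{\max B-\min B}{\tau^2}\,\mu_\tau(I).$$
This leaves two cases.

- If the bridge goes below zero, these bounds apply to $I_1$ and $I_3$. Both $X(s)$ and $X(s')$ tend to 0.
- If the bridge stays positive, they apply to $I_2$. Up to $o(1)$, both $X(s)$ and $X(s')$ take the value obtained by deleting $I_2$. That value is exactly $\Psi_k(z,h_{I_1}-h_{I_3})$.

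Apply Lemma (ii) to the independent pieces $I_1$ and $I_3$. The pair $(h_{I_1},h_{I_3})$ converges to $(H_{k_*},H'_{k_*})$, independent of $\omega$. The function $\Psi_k(z,h)$ is jointly continuous, except at $k=\infty$, $z+h=0$. So for almost every $z$, jointly with $\omega$,
$$X(s)X(s')\to\mathbf 1_{\{\text{bridge}>0\}}\,\Psi_{k_*}(z,H_{k_*}-H'_{k_*})^2\quad\text{in law}.$$

On the event $\{|z|\le M,\ |X(s)X(s')|\le M'\}$, bounded convergence applies to (D3). The complement is controlled by (D4):

- The part $|z|>M$ is uniformly small for large $M$, because $\Xi$ is bounded in $L^2$.
- For fixed $M$, the part $|X(s)X(s')|>M'$ is small for large $M'$, by (D3) and the convergence in law.

The reflection principle gives the probability that the bridge stays positive. We obtain
$$\tau_1^{-1}\mathbb E[X(s)X(s')]\to G(k_*)\,\rho(s,s'),\qquad \rho=\mathbb E\big[n_{s'-s}(\xi-\xi')-n_{s'-s}(\xi+\xi')\big].$$

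**Step 4: the constants.** The variables $\xi$ and $\xi'$ are independent, with densities $2n_s$ and $2n_{1-s'}$ on the half-line. For a sample of length $\ell$, the integral of $\rho$ over $s<s'$ equals $\ell^{3/2}$ times its value at $\ell=1$. Its Laplace transform in $\ell$, at the argument $\alpha^2/2$, is
$$\frac4{\alpha^3}\iint_{\xi,\xi'>0}e^{-\alpha(\xi+\xi')}\Big(e^{-\alpha|\xi-\xi'|}-e^{-\alpha(\xi+\xi')}\Big)d\xi\,d\xi'=\alpha^{-5}.$$
Hence $\iint\rho=2^{-5/2}/\Gamma(5/2)=1/(3\sqrt{2\pi})$. Since $\epsilon^2\tau_1=\Delta T^2/(T_1\sigma\sqrt L)$, (D1) gives (9) along every sequence with $k\to k_*$.

The limit $G$ is finite by (D4), and it is positive by its definition. Convergence along all such sequences implies, by a diagonal argument, that $G$ is continuous. Uniformity then follows by compactness.

Finally, $\int\varphi'^2dz=1/6$ and $\int z^2\varphi'^2dz=(\pi^2-6)/18$. Therefore
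$$G(1)=\frac{\pi^2-6}{18}+\frac{2K(1)}6=\frac13 .\qquad\blacksquare$$

## Appendix E: Uniform bounds and limiting values

Regard $\mathcal F$ and $\langle x\rangle$ as functions of $g$, with $\mathcal F=\int_0^1B$ at $g=0$. By dominated convergence, they are continuous in $L^2$ on $[0,\infty]$ and continuously differentiable on $[0,\infty)$.

To prove (10), it suffices to show that both ratios have finite positive limits whenever $(g_1,g_2)\to(g_1^*,g_2^*)$ in $[0,\infty]^2$ and $k$ converges in $[1,\infty]$.

We use two facts. First, Wiener measure has full support, so an almost sure identity between continuous functionals holds for every continuous path from 0. Second,
$$\partial_g\mathcal F=-\frac1{g^2}\int_0^gg'\big(\langle B^2\rangle-\langle B\rangle^2\big)_{g'}\,dg'$$
is negative for every nonconstant path, also in the limit $g\to0$.

There are three cases.

- **$g_1^*=\infty$.** Then $\mathcal D\sim\tau_1-\tau_2$, and Theorems 2 and 4 apply.
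- **$g_1^*<g_2^*$.** Here $\mathcal D$ has a positive limit, so we need $C_F<1$ and $d_{1,2}>0$ at the limit point. If $C_F=1$, then $\mathcal F(g_2^*)=c\,\mathcal F(g_1^*)+c'$ for all paths. The zero path gives $c'=0$. Paths that drop quickly to $-1$ and stay there give $c=1$. This contradicts $\partial_g\mathcal F<0$. Next, for paths near $B(x)=x$, the two mean positions differ, so $d_{1,2}>0$.
- **$g_1^*=g_2^*<\infty$.** Then $\mathcal D$ is of order $g_2-g_1$. By (B1), $(1-C_F)/(g_2-g_1)^2$ has a finite limit, which vanishes only if $\partial_g\mathcal F=c\,\mathcal F+c'$. The same paths give $c'=c=0$, again a contradiction. Also $d_{1,2}/(g_2-g_1)^2\to\mathbb E(\partial_g\langle x\rangle)^2$, which is positive because the derivative is nonzero for $B(x)=x$.

This proves (10).

At $g=0$, we have $\partial_g\mathcal F=-\frac12\int(B-\int B)^2$. In cosine modes this is $-\frac12\sum_{j\ge1}N_j^2/(\pi j)^2$, with independent standard Gaussians $N_j$, so its variance is $1/180$. By symmetry it is uncorrelated with $\int B$, whose variance is $1/3$. Then (B1) gives $1-C_F\simeq(g_2-g_1)^2/120$.

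For $g_1\to0$ and $g_2\to\infty$, the two free energies tend to $\int B$ and $\min B$. The two mean positions tend to $\frac12$ and $\theta$. The arcsine law gives $\mathbb E(\theta-\frac12)^2=\frac18$. Gaussian integration by parts gives
$$\operatorname{Cov}\Big(\min B,\int B\Big)=\mathbb E\int_0^\theta(1-s)\,ds=\frac5{16}.$$
Dividing by $\sqrt{(1-2/\pi)/3}$ proves (11). ∎
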